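\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Hs}{\mathrm{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Hypersurface singularities and the existence of almost calibrated $(1,1)$-forms}
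\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace*{-12mm}

\begin{abstract}
Collins and Shi asked for an algebraic criterion deciding whether a $(1,1)$-class on a compact K\"ahler manifold contains an almost calibrated form. We show that no such criterion exists in any dimension $n\geq3$: on an explicit toric manifold, a fixed line bundle has almost calibrated metrics for one K\"ahler form and has none for an open set of cohomologous K\"ahler forms. We then show that the same happens on all high powers of any manifold carrying a solution to the deformed Hermitian-Yang-Mills equation, unless the two classes are proportional. The obstruction is a continuous subsolution whose normal derivative jumps across a hypersurface.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of complex dimension $n$, and let $\alpha$ be a closed real $(1,1)$-form on $X$. If $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $\alpha$ with respect to $\omega$, the Lagrangian phase of $\alpha$ is
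\begin{align*}
\Theta_\omega(\alpha)=\sum_{j=1}^n\arctan\lambda_j.
\end{align*}
We write $\alpha_u=\alpha+\ddb u$. We assume that the number $\int_X(\omega+i\alpha)^n$, which depends only on the classes $[\omega]$ and $[\alpha]$, is non-zero, and we denote its argument by $\hat\theta$. The deformed Hermitian-Yang-Mills equation \cite{LYZ,MMMS,JY} is
\begin{align}\label{dhym}
\Theta_\omega(\alpha_u)=\theta\quad\text{on }X,\qquad\text{where }\theta\in\hat\theta+2\pi\Z\text{ is a constant}.
\end{align}
The subject of this paper is the open condition underlying \eqref{dhym}. The form $\alpha_u$ is called \emph{almost calibrated} if $u$ belongs to
\begin{align*}
\cH(\omega,[\alpha])=\big\{u\in C^\infty(X):\ \re\big(e^{-i\hat\theta}(\om\omega+i\alpha_u)^n\big)>0\big\}.
\end{align*}
More generally, for $0<\eta\leq\frac\pi2$ let $\cH_\eta(\omega,[\alpha])$ be the set of $u\in C^\infty(X)$ such that $\dist(\Theta_\omega(\alpha_u),\hat\theta+2\pi\Z)<\eta$ on $X$. Then $\cH=\cH_{\pi/2}$.\medskip

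The space $\cH$ was introduced by Collins \& Yau \cite{CY} as the mirror of Solomon's space of positive Lagrangians \cite{Sol}. It is the domain of their variational approach to \eqref{dhym}, and its non-emptiness is what selects a real lift of $\hat\theta$, and hence a grading of the line bundle. Collins \& Shi \cite[Question 1 and the preceding paragraph]{CS} asked for algebraic conditions which guarantee that $\cH\neq\emptyset$, and for a criterion of Nakai-Moishezon type which is equivalent to it.\medskip

Most of what is known concerns large phases. When $|\theta|>(n-1)\frac\pi2$, the geometry of $\cH$ was studied in \cite{CY,CCL}, and conjectures from \cite{CY} related to its non-emptiness were resolved by Chu \& Lee \cite{CL}. When $|\theta|>(n-2)\frac\pi2$, the work of Collins, Jacob \& Yau \cite{CJY}, Chen \cite{Chen} and Chu, Lee \& Takahashi \cite{CLT} leads to a description of the solvability of \eqref{dhym} by intersection numbers; see also \cite{Zha,FLZZ}. This gives algebraic conditions which are sufficient for $\cH\neq\emptyset$. The equation with $|\theta|=(n-2)\frac\pi2$ was solved under a subsolution condition by Fu, Yau \& Zhang \cite{FYZ}. For smaller phases the level sets of $\Theta$ are not convex \cite{Yuan}. In that range there are existence results under symmetry, e.g.~\cite{JS}, and the real analogue of \eqref{dhym} has local singular solutions \cite{NV,WY,MS}.\medskip

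We answer the question of an equivalent criterion in the negative.

\begin{thm}\label{A}
Let $n\geq3$, and let $X$ be the product of $\PP^{n-3}$ with the blow-up of $\PP^3$ along two disjoint lines. There exist a line bundle $L$ and an ample line bundle $H$ on $X$ such that $\cH(\omega,c_1(L))$ is non-empty for some K\"ahler form $\omega\in c_1(H)$, and is empty for every $\omega$ in a non-empty $C^0$-open set of K\"ahler forms in $c_1(H)$.
\end{thm}

Thus no condition on the triple $(X,[\omega],[\alpha])$, numerical or otherwise, is equivalent to $\cH\neq\emptyset$. This is not a statement about the regularity of solutions to \eqref{dhym}: it excludes every smooth form whose phase stays within $\frac\pi2$ of $\hat\theta$.\medskip

Our second theorem shows that the phenomenon is not confined to special manifolds, and it limits the possible sufficient conditions. On a power $X^N$ we always use the classes obtained by adding the pull-backs from the factors.

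\begin{thm}\label{B}
Suppose that $\Theta_{\omega_0}(\alpha_0)\equiv\theta$ on a compact K\"ahler manifold $(X,\omega_0)$, and that $[\alpha_0]$ is not a real multiple of $[\omega_0]$.
\begin{enumerate}[(i)]
\item For every sufficiently large $N$, the K\"ahler class on $X^N$ contains a non-empty $C^0$-open set of K\"ahler forms for which $\cH=\emptyset$.
\item If $|\theta|<(n-2)\frac\pi2$, then for some $\eta>0$ the class $[\omega_0]$ on $X$ itself contains a non-empty $C^0$-open set of K\"ahler forms for which $\cH_\eta=\emptyset$.
\end{enumerate}
\end{thm}

\begin{rmk}
\begin{enumerate}[(i)]
\item The assumption on the classes is necessary: if $[\alpha_0]=c[\omega_0]$, then $c\,\omega$ has constant phase with respect to every $\omega\in[\omega_0]$, on $X$ and on all its powers. Hence a sufficient condition for $\cH\neq\emptyset$ which depends only on the classes and is preserved by taking powers holds for no other class containing a solution to \eqref{dhym}.
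\item Theorem \ref{B} applies, for instance, to any two non-proportional constant forms on a complex torus. For the K\"ahler forms in its second part, \eqref{dhym} cannot be solved even approximately.
\item We leave open whether Theorem \ref{A} has an analogue on surfaces. We also make no claim about distinguished K\"ahler forms, such as Ricci-flat ones.
\end{enumerate}
\end{rmk}

The idea behind both theorems comes from work of Duncan \& Nguyen \cite{DN} on the $\sigma_k$-Yamabe equation in the negative cone. They study a solution whose normal derivative jumps across a hypersurface by means of test functions with a prescribed normal slope and an arbitrarily large normal second derivative. Only the tangential part of the equation survives this test. They find that the tangential tensor lies on the boundary of a lower dimensional cone at the two one-sided slopes, and outside the open cone at all slopes in between. For $k=2$, the one-sided slopes are the two roots of a quadratic.

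For the operator $\Theta$, the same test compares the tangential phase with $\theta-\frac\pi2$. When $|\theta|<(n-2)\frac\pi2$, the tangential phase can fall below this threshold on a bounded interval of slopes, and a subsolution with a convex corner can jump over that interval. Such a subsolution still obeys the maximum principle, but it escapes the integral identity defining $\hat\theta$. We use this to push the phase strictly above the value that cohomology predicts. Since our subsolutions have corners, we understand them in the sense of Calabi \cite{Cal}.

\begin{defn}\label{sub}
Let $\phi$ be continuous. We say that $\Theta_\omega(\alpha_\phi)\geq c$ at a point $q$ if there is a smooth function $v$ near $q$ with $v\leq\phi$, $v(q)=\phi(q)$ and $\Theta_\omega(\alpha_v)(q)\geq c$. We write $\Theta_\omega(\alpha_\phi)\succ\theta$ on a set $E$ if, for some $\gamma>0$, we have $\Theta_\omega(\alpha_\phi)\geq\theta+\gamma$ at every point of $E$.
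\end{defn}

\begin{defn}\label{patch}
Let $\omega>0$ and $\alpha$ be constant real $(1,1)$-forms on $\C^n$, and let $\theta=\Theta_\omega(\alpha)$. A \emph{patch} for $(\omega,\alpha)$ consists of a compact set $K$ with non-empty interior and functions $\psi\in C^\infty(\C^n)$, $\phi\in C^0(\C^n)$ vanishing outside $K$, such that
\begin{align*}
\omega_\psi>0\quad\text{on }\C^n\qquad\text{and}\qquad\Theta_{\omega_\psi}(\alpha_\phi)\succ\theta\quad\text{on }K.
\end{align*}
\end{defn}

The following local statement is the main ingredient of the paper.

\begin{prop}\label{C}
Let $n\geq3$ and $-(n-2)\frac\pi2<\theta<\frac\pi2$. Every constant pair $(\omega,\alpha)$ of phase $\theta$ for which $\alpha$ is not a multiple of $\omega$ admits a patch.
\end{prop}

Several other ideas in the proofs have appeared before. The corner in Proposition \ref{C} is produced by the Legendre transform of a function which narrowly fails to be concave, as in the singular solutions of Mooney \& Savin \cite{MS}. The leading order equation in that construction is a version of Donaldson's equation \cite{Don}. We pass between different constant pairs using rank-one oscillations, as in convex integration \cite{MSv}. The description of symmetric solutions by plane curves follows Jacob \& Sheu \cite{JS}. Finally, a gap between smooth subsolutions and subsolutions with corners is familiar for $q$-convex functions from Diederich \& Forn{\ae}ss \cite{DF}.\medskip

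Section \ref{s2} deduces Theorems \ref{A} and \ref{B} from Proposition \ref{C}, and Section \ref{s3} contains the proof of the proposition.

\section{Proof of Theorems \ref{A} and \ref{B}}\label{s2}

Section \ref{s21} shows how a subsolution with corners obstructs almost calibrated forms, and how a patch is inserted into a manifold. Theorem \ref{A} is proved in Section \ref{s22} and Theorem \ref{B} in Section \ref{s23}.\medskip

We identify real $(1,1)$-forms with Hermitian matrices. The linearised operator
\begin{align*}
\mathcal{L}h=\frac{d}{d\ep}\Big|_{\ep=0}\Theta_\omega(\alpha_{\ep h})
\end{align*}
equals $\sum_j(1+\lambda_j^2)^{-1}h_{j\bar j}$ in a unitary eigenbasis. It is elliptic and has no zeroth order term, so the Dirichlet problem for $\mathcal{L}$ is uniquely solvable on any compact connected manifold with non-empty boundary.

\subsection{Preliminary lemmas on subsolutions}\label{s21}

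\begin{lem}\label{alg}
Let $\omega,\omega'>0$ and $\alpha,\alpha'$ be Hermitian forms on $\C^n$.
\begin{enumerate}[(a)]
\item $\Theta_\omega(\alpha)$ is non-decreasing in $\alpha$, and is congruent to $\arg\det(\omega+i\alpha)$ modulo $2\pi$.
\item If $e^{-\ep}\omega\leq\omega'\leq e^\ep\omega$ and $-\ep\omega\leq\alpha'-\alpha\leq\ep\omega$, then $|\Theta_{\omega'}(\alpha')-\Theta_\omega(\alpha)|\leq2n\ep$.
\item The phase of the restriction of $(\omega,\alpha)$ to a complex hyperplane differs from $\Theta_\omega(\alpha)$ by less than $\frac\pi2$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\det(\omega+i\alpha)=\det\omega\prod_j(1+i\lambda_j)$, and the rest follows from the min-max characterisation of the eigenvalues. In (b), changing $\alpha$ moves each eigenvalue by at most $\ep$, changing $\omega$ multiplies it by a factor in $[e^{-\ep},e^\ep]$, and $|\frac{d}{dt}\arctan(e^t\lambda)|\leq\frac12$. In (c), the two sets of eigenvalues interlace.
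\end{proof}

The estimate in (b) does not depend on the size of $\alpha$. Consequently the relation $\succ$ is stable under $C^0$-small changes of $\omega$ and $\alpha$, and the quantity
\begin{align*}
\Theta^+(\omega,[\alpha])=\inf_{u\in C^\infty(X)}\max_X\Theta_\omega(\alpha_u)
\end{align*}
depends continuously on $(\omega,\alpha)$ in the $C^0$ topology.

\begin{lem}\label{max}
\begin{enumerate}[(a)]
\item If $\phi\in C^0(X)$ satisfies $\Theta_\omega(\alpha_\phi)\geq c$ at every point of $X$, then $\Theta^+(\omega,[\alpha])\geq c$.
\item Let $\beta\in\hat\theta+2\pi\Z$ and $0<\eta\leq\frac\pi2$. Suppose that two cohomologous K\"ahler forms satisfy
\begin{align*}
\Theta^+(\omega_0,[\alpha])<\beta+\eta<\Theta^+(\omega_1,[\alpha]).
\end{align*}
Then $\cH_\eta(\omega,[\alpha])=\emptyset$ for all $\omega$ in a non-empty $C^0$-open set of K\"ahler forms in $[\omega_0]$.
\end{enumerate}
\end{lem}

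\begin{proof}
(a) Given $u\in C^\infty(X)$, let $q$ be a minimum point of $u-\phi$ and let $v$ be as in Definition \ref{sub}. Then $u-v$ has a local minimum at $q$, so $\Theta_\omega(\alpha_u)(q)\geq\Theta_\omega(\alpha_v)(q)\geq c$.

(b) Suppose $u\in\cH_\eta(\omega,[\alpha])$. Since $X$ is connected, there is a single $\beta'\in\hat\theta+2\pi\Z$ with $|\Theta_\omega(\alpha_u)-\beta'|<\eta$ on $X$. By (a), $\Theta^+(\omega,[\alpha])$ lies between the minimum and the maximum of $\Theta_\omega(\alpha_u)$, so $|\Theta^+(\omega,[\alpha])-\beta'|<\eta$. Hence $\cH_\eta$ is empty whenever
\begin{align*}
\beta+\eta<\Theta^+(\omega,[\alpha])<\beta+2\pi-\eta.
\end{align*}
This condition is $C^0$-open, and by continuity it holds somewhere on the segment from $\omega_0$ to $\omega_1$.
\end{proof}

\begin{lem}\label{ins}
Let $n$ and $\theta$ be as in Proposition \ref{C}. Let $\omega>0$ and $\alpha$ be smooth near a compact subset $U$ of a complex $n$-manifold, with $\Theta_\omega(\alpha)=\theta$ on $U$. Suppose that $\alpha$ is not a multiple of $\omega$ at some $q\in\inter U$. Then every neighbourhood of $q$ contains a closed coordinate ball $D$ and the supports of a smooth function $\psi$ and a continuous function $\phi$ with the following properties. The form $\omega_\psi$ is positive, and for every smooth $h$ with $\mathcal{L}h>0$ on $U\setminus\inter D$,
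\begin{align*}
\Theta_{\omega_\psi}(\alpha_{\phi+\ep h})\succ\theta\quad\text{on }U\qquad\text{for all small }\ep>0.
\end{align*}
\end{lem}

\begin{proof}
Take holomorphic coordinates centred at $q$, and a patch $(K,\psi_1,\phi_1)$ for the constant pair $(\omega(q),\alpha(q))$. Let $\psi=r^2\psi_1(\cdot/r)$ and $\phi=r^2\phi_1(\cdot/r)$. This rescaling preserves second derivatives. By Lemma \ref{alg}(b), for small $r$ we therefore have $\omega_\psi>0$ and $\Theta_{\omega_\psi}(\alpha_\phi)\succ\theta$ on $rK$. Fix such an $r$ and a closed ball $D\subset rK$. Adding $\ep h$ preserves the inequality on $rK$ when $\ep$ is small. On $U\setminus rK$ the functions $\psi$ and $\phi$ vanish, and the phase is $\theta+\ep\mathcal{L}h+O(\ep^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}\label{s22}

We find a pair of classes which lies on the border between the two behaviours, and then use a patch to cross the border. In Steps 1 to 3, $X$ is the blow-up of $\PP^3$ along the lines $\{z=0\}$ and $\{w=0\}$, where $[z:w]$ are homogeneous coordinates with $z,w\in\C^2$.\medskip

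\noindent\textbf{Step 1:} We describe the symmetric forms on $X$. Let
\begin{align*}
t=\log\frac{|z|^2}{|w|^2},\qquad s=\tanh\frac t2,\qquad\chi_1=\ddb\log|z|^2,\qquad\chi_2=\ddb\log|w|^2,
\end{align*}
and $\chi_3=\frac{ds}{dt}\,i\partial t\wedge\bar\partial t$. The manifold $X$ is a $\PP^1$-bundle over $\PP^1\times\PP^1$, the function $s:X\to[-1,1]$ is smooth, and $\chi_1,\chi_2$ are the pull-backs of the Fubini-Study forms of the two factors. The form $\chi_3$ is smooth as well, since $(1+s)\chi_1+(1-s)\chi_2+\chi_3$ is twice the pull-back of the Fubini-Study form of $\PP^3$. Each $\chi_j$ is non-negative of rank one, and their sum is positive.

For $A\in\C$ and a smooth odd function $\zeta=x+iy:[-1,1]\to\C$, let
\begin{align}\label{ansatz}
\omega+i\alpha=(A+\zeta(s))\chi_1+(A-\zeta(s))\chi_2+\zeta'(s)\chi_3.
\end{align}
Away from the exceptional divisors this equals $A(\chi_1+\chi_2)+\ddb F(t)$, where $dF/dt=\zeta(s)$, so it is closed. Since $dF/ds=2\zeta/(1-s^2)$, its class depends only on $A$ and $\zeta(1)$, and it does so linearly. The form $\omega$ is K\"ahler if $x'>0$ and $|x|<\re A$, and in that case
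\begin{align}\label{phase}
\Theta_\omega(\alpha)=\arg\zeta'+\cT(\zeta),\qquad\text{where }\cT(\zeta)=\arg(A+\zeta)+\arg(A-\zeta).
\end{align}
Here all arguments are principal values, and $\cT$ is the tangential phase on the level sets of $s$. The push-forward of $\chi_1\wedge\chi_2\wedge\chi_3$ under $s$ is a constant multiple of $ds$. Hence $\int_X(\omega+i\alpha)^3$ is a positive multiple of $\Pi(\zeta(1))$, where
\begin{align*}
\Pi(\zeta)=A^2\zeta-\tfrac13\zeta^3.
\end{align*}
The involution $\iota[z:w]=[w:z]$ changes the sign of $s$ and preserves \eqref{ansatz}.\medskip

\noindent\textbf{Step 2:} We choose the borderline classes. Let $A=e^{-i\sigma}$ with $0<\sigma<\frac\pi2$. Then $\cT(iy)=\arg(e^{-2i\sigma}+y^2)$ is even in $y$, takes values in $[-2\sigma,0)$, and has positive derivative for $y>0$. Set
\begin{align*}
y_0=\sqrt2,\qquad\theta=\frac\pi2+\cT(iy_0)\in\Big(-\frac\pi2,\frac\pi2\Big).
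\end{align*}
As in \cite{DN}, the slopes $\pm y_0$ are the two roots of the tangential equation $\cT(iy)=\theta-\frac\pi2$, and $\cT(iy)<\theta-\frac\pi2$ between them. Since $e^{-i\theta}=-i(\bar A^2+2)/|A^2+2|$, we have
\begin{align}\label{start}
e^{-i\theta}\Pi(iy_0)=\frac{y_0}{3|A^2+2|}\big(7+8\cos2\sigma-4i\sin2\sigma\big).
\end{align}

Let $c(\tau)$ solve $\dot c=e^{i\theta}/\Pi'(c)$ with $c(0)=iy_0$. Then
\begin{align}\label{curve}
\arg\dot c+\cT(c)=\theta\qquad\text{and}\qquad e^{-i\theta}\Pi(c(\tau))=e^{-i\theta}\Pi(iy_0)+\tau.
\end{align}
At $\tau=0$ we have $\arg\dot c=\frac\pi2$ and $\frac{d}{d\tau}\cT(c)>0$. Hence there is $\tau_0>0$, uniform for $\cos2\sigma$ near $-\frac78$, such that
\begin{align*}
0<\arg\dot c<\frac\pi2,\qquad 0<\re c<\re A,\qquad\partial_y\cT(c)>0\qquad\text{for }0<\tau\leq\tau_0.
\end{align*}
Fix $\sigma$ with $\cos2\sigma$ slightly less than $-\frac78$. By \eqref{start} and \eqref{curve}, there is then $\tau_*\in(0,\tau_0)$ such that $e^{-i\theta}\Pi(c(\tau_*))$ lies on the negative imaginary axis. Write $c(\tau_*)=x_*+iy_*$, and let $\omega_*+i\alpha_*$ be the form \eqref{ansatz} with $\zeta(s)=c(\tau_*)s$. For these classes,
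\begin{align}\label{border}
\hat\theta\equiv\theta-\frac\pi2\pmod{2\pi}.
\end{align}

\noindent\textbf{Step 3:} We construct a K\"ahler form $\omega_1\in[\omega_*]$ and $\Phi\in C^0(X)$ such that
\begin{align}\label{strict}
\Theta_{\omega_1}\big((\alpha_*)_\Phi\big)\succ\theta\quad\text{on }X.
\end{align}
The arc $c([0,\tau_*])$ is the graph of a function $y=g(x)$ which is continuous on $[0,x_*]$ and smooth on $(0,x_*]$, with $g(0)=y_0$. Let $\phi_0$ be a continuous even function of $s$ with $d\phi_0/dt=g(x_*s)-y_*s$ for $s>0$. The right hand side vanishes at $s=1$, so $\phi_0$ is smooth on $X\setminus\{s=0\}$. By \eqref{phase} and \eqref{curve}, the form $(\alpha_*)_{\phi_0}$ has phase $\theta$ there. One of its eigenvalues is $g'$, which tends to $+\infty$ as $s\to0$, while the other two stay bounded. We may therefore choose $0<s_1<s_2$ and a point $q\in\{s>s_2\}$ at which this form is not a multiple of $\omega_*$.

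Apply Lemma \ref{ins} to $\omega_*$ and $(\alpha_*)_{\phi_0}$ on $U=\{s\geq s_1\}$, obtaining $D$, $\psi$ and $\phi$ supported in $\{s>s_2\}$. On $U\setminus\inter D$, let $h_1$ solve $\mathcal{L}h_1=0$ with boundary values $0$ on $\partial U$ and $1$ on $\partial D$, and let $h_2$ solve $\mathcal{L}h_2=1$ with zero boundary values. By the strong maximum principle, $h_1\geq2c_0$ on $\{s=s_2\}$ for some $c_0>0$. For small $c_1>0$, the function $h=h_1+c_1h_2-c_0$ thus satisfies
\begin{align*}
\mathcal{L}h>0\ \text{ on }U\setminus\inter D,\qquad h<0\ \text{ on }\{s=s_1\},\qquad h>0\ \text{ on }\{s=s_2\}.
\end{align*}
Extend $h$ smoothly, fix $\ep$ as in Lemma \ref{ins}, and take $0<\ep'\ll\ep$. Let $\omega_1=\omega_*+\ddb(\psi+\iota^*\psi)$, and let $\Phi$ be the continuous $\iota$-invariant function given by
\begin{align*}
\Phi=\phi_0+\begin{cases}\ep't&\text{if }0\leq s\leq s_1,\\ \max(\ep't,\ep h)&\text{if }s_1\leq s\leq s_2,\\ \phi+\ep h&\text{if }s\geq s_2.\end{cases}
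\end{align*}

Adding $\ep't$ to $\phi_0$ replaces $\zeta$ by $\zeta+i\ep'$ and leaves $\zeta'$ unchanged. Since $\partial_y\cT>0$ on the closed arc $c([0,\tau_*])$, this raises the phase on $\{0<s\leq s_2\}$ by at least a fixed positive amount. Together with Lemma \ref{ins} and the symmetry $\iota$, this proves \eqref{strict} on $\{s\neq0\}$.

On $\{s=0\}$, the one-sided $t$-derivatives of $\Phi$ are $\pm(y_0+\ep')$. Let $y_1=y_0+\frac12\ep'$ and consider the test function
\begin{align*}
v=\Phi|_{s=0}+y_1t+Mt^2.
\end{align*}
For every $M$, it touches $\Phi$ from below along $\{s=0\}$. By \eqref{phase}, its phase there tends to $\frac\pi2+\cT(iy_1)>\theta$ as $M\to\infty$. This completes the proof of \eqref{strict}.\medskip

\noindent\textbf{Step 4:} We perturb the classes and conclude. If $n>3$, we now replace $X$ by $X\times\PP^{n-3}$, pull back all forms and functions, and add the Fubini-Study form of $\PP^{n-3}$ to each K\"ahler form. This changes neither the phases nor $\hat\theta$, and it preserves \eqref{strict}.

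For pairs of classes near $([\omega_*],[\alpha_*])$, let $\beta$ be the continuous lift of $\hat\theta$ which equals $\theta-\frac\pi2$ at $([\omega_*],[\alpha_*])$; see \eqref{border}. By \eqref{strict}, Lemma \ref{max}(a) and the continuity of $\Theta^+$, every pair in some neighbourhood $\mathcal{N}$ of $([\omega_*],[\alpha_*])$ has a K\"ahler representative with $\Theta^+>\beta+\frac\pi2$.

Next, take $\tau$ slightly larger than $\tau_*$. By \eqref{curve}, $\arg\Pi(c(\tau))=\theta-\frac\pi2+\eta$, where $\eta>0$ and $\eta\to0$ as $\tau\to\tau_*$. Consider the path made of the arc $-c([0,\tau])$, the segment $[-iy_0,iy_0]$ and the arc $c([0,\tau])$. It is the graph $x=k(y)$ of an odd non-decreasing $C^1$ function. Along this path, oriented by increasing $y$, the expression $\arg\zeta'+\cT(\zeta)$ equals $\theta$ on the two arcs and lies in $[\frac\pi2-2\sigma,\theta]$ on the segment. If $\eta<\pi-2\sigma$, then
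\begin{align*}
\Big[\frac\pi2-2\sigma,\ \theta\Big]\subset(\theta-\pi+\eta,\ \theta+\eta),
\end{align*}
and the interval on the right is centred at $\arg\Pi(c(\tau))$. Approximate $k$ in $C^1$ by a smooth odd function with positive derivative, and use its graph in \eqref{ansatz}. We obtain a K\"ahler form $\omega_0$ and a form $\alpha_0$, with classes in $\mathcal{N}$, such that
\begin{align}\label{good}
|\Theta_{\omega_0}(\alpha_0)-\beta|<\frac\pi2\quad\text{on }X.
\end{align}

Both \eqref{good} and membership of $\mathcal{N}$ are open conditions, and $H^{1,1}(X,\R)=H^2(X,\R)$. We may therefore assume that the two classes are rational. By \eqref{good}, $\cH(\omega_0,[\alpha_0])\neq\emptyset$ and $\Theta^+(\omega_0,[\alpha_0])<\beta+\frac\pi2$. Lemma \ref{max}(b) then gives an open set of K\"ahler forms in $[\omega_0]$ for which $\cH=\emptyset$. Multiplying both classes by the same positive integer does not change any phase, and makes them the Chern classes of line bundles $H$ and $L$. \qed

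\subsection{Proof of Theorem \ref{B}}\label{s23}

Replacing $\alpha_0$ by $-\alpha_0$ changes the sign of all phases, so we may assume that $\theta\leq0$. There is a point at which $\alpha_0$ is not a multiple of $\omega_0$, since otherwise $\alpha_0=\tan(\theta/n)\,\omega_0$ on $X$.

We start with (ii), where necessarily $n\geq3$. Apply Lemma \ref{ins} with $U=X$, taking for $h$ a smooth extension of a solution to $\mathcal{L}h=1$ on $X\setminus\inter D$. We obtain a K\"ahler form $\omega_1\in[\omega_0]$, a function $\Phi\in C^0(X)$ and $\gamma\in(0,\frac\pi2)$ such that
\begin{align}\label{gain}
\Theta_{\omega_1}\big((\alpha_0)_\Phi\big)\geq\theta+\gamma\quad\text{at every point of }X.
\end{align}
Thus $\Theta^+(\omega_0,[\alpha_0])\leq\theta$ and $\Theta^+(\omega_1,[\alpha_0])\geq\theta+\gamma$. Lemma \ref{max}(b) gives (ii) with $\eta=\gamma/2$.

For (i), note that $\theta>-n\frac\pi2$. Hence $|M\theta|<(Mn-2)\frac\pi2$ for some integer $M$, and \eqref{gain} holds on $X^M$ with $M\theta$ in place of $\theta$. Write $X^N$ as a product of $l=\lfloor N/M\rfloor$ copies of $X^M$ and some further copies of $X$. Use $(\omega_1,\Phi)$ on the former and $(\omega_0,0)$ on the latter. The phase is additive under products, and so are the supporting functions in Definition \ref{sub}. We therefore obtain a K\"ahler form in the product class with $\Theta^+\geq N\theta+l\gamma$, whereas the product of the forms $\omega_0$ has $\Theta^+\leq N\theta$. Once $l\gamma>\frac\pi2$, Lemma \ref{max}(b) applies with $\beta=N\theta$ and $\eta=\frac\pi2$. \qed

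\section{Proof of Proposition \ref{C}}\label{s3}

Throughout this section $n\geq3$ and $\theta\in(-(n-2)\frac\pi2,\frac\pi2)$ are fixed. In Section \ref{s31} we construct a patch for one constant pair of phase $\theta$, and in Section \ref{s32} we transfer it to all the others. In both cases the patch is obtained from the following observation.

\begin{lem}\label{trunc}
Let $(\omega,\alpha)$ be a constant pair of phase $\theta$, and let $B\Subset B'$ be balls for some norm on $\C^n$. Suppose that $\psi\in C_c^\infty(B)$ and $\phi\in C^0(\C^n)$ satisfy $\omega_\psi>0$, $\Theta_{\omega_\psi}(\alpha_\phi)\succ\theta$ on $\overline{B'}$, and $\min_{\partial B}\phi>\max_{\partial B'}\phi$. Then $(\omega,\alpha)$ admits a patch.
\end{lem}

\begin{proof}
After subtracting a constant, $\phi>0$ on $\partial B$ and $\phi<0$ on $\partial B'$. Let $K=\overline B\cup(\overline{B'}\cap\{\phi\geq0\})$, and let $\tilde\phi$ equal $\phi$ on $K$ and $0$ elsewhere. Then $\tilde\phi$ is continuous, and $\phi$ touches $\tilde\phi$ from below at each point of $K$. Hence $(K,\psi,\tilde\phi)$ is a patch.
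\end{proof}

\subsection{A patch for one constant pair}\label{s31}

Write $\C^n=\C\times\C^m$ with coordinates $(z_0,z)$, so that $m\geq2$. The assumption on $\theta$ says precisely that $\frac1m(\frac\pi2-\theta)\in(0,\frac\pi2)$. We set
\begin{align*}
\mu=\tan\frac{\frac\pi2-\theta}{m}>0,\qquad\kappa=1+\mu^2.
\end{align*}
Our constant pair will have one eigenvalue of order $1/\delta$ and $m$ eigenvalues close to $-\mu$, where $\delta>0$ is small. We first expand the phase in this regime. For a Hermitian matrix $T$, let $\sigma_2(T)=\frac12((\tr T)^2-|T|^2)$.

\begin{lem}\label{exp}
Suppose that, in block form on $\C\oplus\C^m$,
\begin{align*}
\omega=\begin{pmatrix}0&0\\0&I_m\end{pmatrix}+\kappa\delta^2\begin{pmatrix}F&\xi^*\\ \xi&Q\end{pmatrix}>0,\qquad\alpha=-\mu\omega+\kappa\delta\begin{pmatrix}A&\upsilon^*\\ \upsilon&T\end{pmatrix}.
\end{align*}
Let $g=F/A$, and suppose that $A\geq C_0^{-1}$, $|\xi|+|Q|+|T|\leq C_0$ and $|\upsilon|+|g-\tr T|\leq C_0\delta$. Then, for small $\delta$,
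\begin{align*}
\Theta_\omega(\alpha)=\theta+\delta\big(\tr T-2\mu\delta\sigma_2(T)-g\big)+O(\delta^3),
\end{align*}
with constants depending only on $C_0$, $m$ and $\mu$. No upper bound on $A$ is needed.
\end{lem}

\begin{proof}
The top left entry of $\omega+i\alpha$ is $i\kappa\delta A(1-(\mu+i)\delta g)$. Its modulus is at least a fixed multiple of $\delta$, and its argument is
\begin{align*}
\frac\pi2-\delta g-\mu\delta^2g^2+O(\delta^3).
\end{align*}
The off-diagonal blocks are $O(\delta^2)$, so the Schur complement of this entry is
\begin{align*}
(1-i\mu)\big(I_m+(i-\mu)\delta T+\kappa\delta^2Q+O(\delta^3)\big).
\end{align*}
Expanding $\log\det$, the argument of its determinant is
\begin{align*}
\theta-\frac\pi2+\delta\tr T+\mu\delta^2|T|^2+O(\delta^3).
\end{align*}
Since $|T|^2-g^2=-2\sigma_2(T)+O(\delta)$, the formula holds modulo $2\pi$. The restriction to $\C^m$ has phase $\theta-\frac\pi2+O(\delta)$, so by Lemma \ref{alg}(c) it holds exactly.
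\end{proof}

The term $-2\mu\delta\sigma_2(T)$ equals $\mu\delta|T|^2$ when $T$ is trace-free. It will make the tangential phase a convex quadratic in the normal slope.

\begin{lem}\label{model}
Some constant pair of phase $\theta$ admits a patch.
\end{lem}

\begin{proof}
We work with functions of $(p,z)\in(0,\infty)\times\C^m$ which are radial in $z$. The variable $p$ will be the slope of the subsolution with respect to $\log|z_0|^2$. We write $\Hs W=(W_{a\bar b})_{1\leq a,b\leq m}$ and $\Delta W=\tr\Hs W$. We use twice the following fact: a radial function in $C_c^\infty(\C^m)$ with zero integral is $\Delta$ of a radial function in $C_c^\infty(\C^m)$, namely of its Newtonian potential. Let
\begin{align*}
W_\infty=p-p\log p+|z|^2,\qquad J=\{1\leq|z|\leq2\}.
\end{align*}

\noindent\textbf{Step 1:} We construct an interval $I=[p_0-1,p_0+1]$, a compact set $I'\supset I$ and a function $W_0$ such that
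\begin{enumerate}[(a)]
\item $W_0-W_\infty$ is smooth with compact support, and $\int_0^\infty(W_0-W_\infty)\,dp=0$ for all $z$;
\item $\Delta W_0\geq0$ with equality exactly on $I'\times J$, and $\partial_p^2W_0\leq0$ with equality exactly on $I\times J$;
\item $\partial_p^2\,\sigma_2(\Hs W_0)<0$ on $I\times J$.
\end{enumerate}

Choose a radial $\eta\in C_c^\infty(\C^m)$ with $0\leq\eta\leq1$ and $\{\eta=1\}=J$, equal to $1-e^{-1/\dist(z,J)}$ near $J$. Then $\Delta\eta<0$ at points close to $J$ but outside it. Choose a smooth radial function $\varrho$ which equals $-\Delta\eta$ near $J$, is positive outside $J$, and is such that $\varrho-m$ has compact support and zero integral. Take radial $a,b\in C_c^\infty(\C^m)$ with $\Delta a=\varrho-m$ and with $b=|z|^{2-2m}$ near $J$. Since $b$ is harmonic near $J$,
\begin{align}\label{dom}
|\Delta\eta|+|\Delta b|\leq C\varrho.
\end{align}

Fix $\chi_0\in C_c^\infty(0,\infty)$ with $0\leq\chi_0\leq1$ and $\chi_0=1$ on $[\frac12,2]$. For large $p_0$, let $\chi(p)=\chi_0(p/p_0)$ and $I'=\{\chi=1\}$. There is $k\in C_c^\infty(p_0-5,p_0+5)$ such that $|k|\leq C/p_0$ and $k''\leq1/p$, with equality exactly on $I$. To see this, multiply $1/p$ by a cut-off function which is supported in $\{|p-p_0|<2\}$ and equals $1$ exactly on $I$. Subtract two non-negative bumps, supported in $\{3<\pm(p-p_0)<4\}$, so that the result is orthogonal to $1$ and $p$. Then integrate twice.

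Now let
\begin{align*}
\widetilde W=W_\infty+\chi(p)\big(a(z)+\ep\,p\,b(z)\big)+k(p)\eta(z),
\end{align*}
with $p_0$ large and then $\ep>0$ small. By \eqref{dom},
\begin{align*}
\Delta\widetilde W=(1-\chi)m+\chi\big(\varrho+\ep p\Delta b+k\Delta\eta\big)\geq(1-\chi)m+\tfrac12\chi\varrho,
\end{align*}
and $\Delta\widetilde W=0$ on $I'\times J$. For $p\in[\frac12p_0,2p_0]$ we have
\begin{align*}
-\widetilde W_{pp}=\frac{1-\eta}{p}+\eta\Big(\frac1p-k''\Big),
\end{align*}
and for all other $p$ we have $-\widetilde W_{pp}\geq\frac1{2p}$, because $\chi''=O(p_0^{-2})$. So $\widetilde W$ satisfies (b). On $I\times J$ we have $\Hs\widetilde W=I_m+\Hs a+\ep p\,\Hs b$, where $\Hs b$ is trace-free and non-zero. Thus $\partial_p^2\sigma_2(\Hs\widetilde W)=-\ep^2|\Hs b|^2<0$, which is (c).

Finally, fix $\rho_0\in C_c^\infty(1,2)$ with integral $1$, let $\rho(p)=L^{-1}\rho_0(p/L)$, and set
\begin{align*}
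W_0=\widetilde W-\rho(p)\int_0^\infty(\widetilde W-W_\infty)\,dp.
\end{align*}
For large $L$, the support of $\rho$ lies to the right of that of $\chi$, and $\rho$ and $p\rho''$ are small. Hence $W_0$ satisfies (a), (b) and (c).\medskip

\noindent\textbf{Step 2:} We add a correction of order $\delta$ which destroys the concavity in $p$ on a small set $O$. On $\{z\neq0\}$, let $W_1$ be the radial solution to the ordinary differential equation $\Delta W_1=2\mu\sigma_2(\Hs W_0)$ which vanishes on $\partial J$. For $p\in I$, the function $\partial_p^2W_1$ is strictly superharmonic on $J$ by (c), and it vanishes on $\partial J$. It is therefore positive in $\inter J$.

Let $4\nu>0$ be its value on $\{p_0\}\times\{|z|=\frac32\}$, and subtract $\nu(p-p_0)^2+M(p-p_0)^4$ from $W_1$. This does not change $\Delta W_1$. For large $M$, the new function satisfies
\begin{align}
&\partial_p^2W_1<0\quad\text{on }\big(I\times\partial J\big)\cup\big(\{\tfrac12\leq|p-p_0|\leq1\}\times J\big),\label{w1}\\
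&\partial_pW_1(p_0+1,z)<\partial_pW_1(p,z)<\partial_pW_1(p_0-1,z)\quad\text{on }\{|p-p_0|\leq\tfrac12\}\times J,\label{w2}\\
&\partial_p^2W_1>0\quad\text{on }\overline O,\label{w3}
\end{align}
where $O\subset I\times J$ is a small radial open neighbourhood of $\{p_0\}\times\{|z|=\frac32\}$.

Let $R$ be a compact radial set containing $\supp(W_0-W_\infty)$ in its interior. Choose a smooth, radial, compactly supported function $S$ with
\begin{align}\label{slack}
S\geq0\ \text{ outside }O,\qquad S>0\ \text{ on }R\setminus O,\qquad\iint S\,dp\,dz=0.
\end{align}
Add to $W_1$ the radial solution to $\Delta W_2=S$ which vanishes on $\partial J$. If we first multiply $S$ by a small positive constant, then \eqref{w1}--\eqref{w3} are preserved. Next multiply $W_1$ by a radial cut-off function which has compact support in $\{z\neq0\}$ and equals $1$ near $I'\times J$. The function
\begin{align*}
f_1=\Delta W_1-2\mu\sigma_2(\Hs W_0)-S
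\end{align*}
then vanishes near $I'\times J$, and equals $-\mu m(m-1)$ outside a compact set.

The radial function $q(z)=\int_0^\infty(f_1+\mu m(m-1))\,dp$ has compact support. Its integral is zero, by \eqref{slack} and because Stokes' theorem gives
\begin{align*}
\int_{\C^m}\Delta W_1\,dz=0,\qquad\int_{\C^m}\big(\sigma_2(\Hs W_0)-\sigma_2(I_m)\big)\,dz=0
\end{align*}
for each $p$. Hence $-q=\Delta v$ for a radial $v\in C_c^\infty(\C^m)$. We add $\rho(p)v(z)$ to $W_1$ and update $f_1$ accordingly. This achieves $q=0$ and changes nothing near $I'\times J$.

For small $\delta>0$, define
\begin{align*}
W=W_0+\delta W_1,\qquad Y=-W_p,\qquad f=\Delta W_0+\delta f_1,\qquad f_\infty=m-\delta\mu m(m-1).
\end{align*}
By (a), (b) and the properties of $f_1$, we have $f\geq0$ everywhere, $f=0$ on $I\times J$, $f=f_\infty$ outside a compact set, and
\begin{align}\label{mass}
\int_0^\infty(f-f_\infty)\,dp=0\quad\text{for all }z.
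\end{align}
Moreover,
\begin{align}\label{key}
\Delta W-2\mu\delta\sigma_2(\Hs W)-f=\delta S+O(\delta^2).
\end{align}
By (b) and \eqref{w1}--\eqref{w3}, the function $Y$ satisfies
\begin{align}
&Y_p>0\ \text{ outside }\inter(I\times J),\qquad Y_p<0\ \text{ on }O,\label{y1}\\
&Y(p_0-1,z)<Y(p,z)<Y(p_0+1,z)\quad\text{for }p\in\inter I,\ z\in J.\label{y2}
\end{align}
It equals $\log p$ outside a compact set independent of $\delta$.\medskip

\noindent\textbf{Step 3:} We define the potentials on $\C^n$. With $y=\log|z_0|^2$, let
\begin{align*}
V(y,z)=\max_{p>0}\big(py+W(p,z)\big).
\end{align*}
Every maximiser satisfies $Y(p,z)=y$ and $Y_p(p,z)\geq0$. In particular, by \eqref{y1}, \emph{no maximiser lies in $O$}: the slopes at which $S$ may be negative are skipped. When $|y|$ or $|z|$ is large, $V=|z_0|^2+|z|^2$. Thus $V$ is a continuous function on $\C^n$.

Let $\Xi=\int_0^pf\,dp$. By \eqref{mass}, $\Xi=f_\infty p$ outside a compact set. Define $\Phi$ by requiring that $\Phi_p=\Xi Y_p$ and that $\Phi=f_\infty p$ for large $p$.\medskip

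\noindent\textit{Claim:} There is a smooth function $\Psi(y,z)$ such that, for all $(p,z)$,
\begin{align}\label{psi}
\Psi(Y,z)=\Phi,\qquad\Psi_y(Y,z)=\Xi,\qquad\Psi_{yy}(Y,z)\,Y_p=f.
\end{align}
It satisfies $\Psi_{yy}\geq0$, and $\Psi_{yy}(Y,z)=0$ when $(p,z)\in I\times J$.\medskip

\noindent\textit{Proof of Claim.} Consider the open set of $(y,z)$ with $z\in\inter J$ and $Y(p_0-1,z)<y<Y(p_0+1,z)$. By \eqref{y1}, all solutions $p$ to $Y(p,z)=y$ then lie in $I$. Since $f=0$ on $I\times J$, both $\Xi$ and $\Phi-\Xi Y$ are independent of $p$ there. So on this open set we may take
\begin{align*}
\Psi=\Phi(p_0,z)+\Xi(p_0,z)\big(y-Y(p_0,z)\big).
\end{align*}
At any other point, \eqref{y1} and \eqref{y2} show that $Y(p,z)=y$ has exactly one solution, and that $Y_p>0$ at this solution. The map $(p,z)\mapsto(Y,z)$ is proper, so it has a smooth inverse near such a point, and the first identity in \eqref{psi} defines $\Psi$. The other two identities follow by differentiating in $p$, and the last assertions follow from the properties of $f$. This proves the Claim.\medskip

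Near $\{z_0=0\}$ we have $\Psi=f_\infty|z_0|^2+c(z)$, where $c$ is smooth, and $\Psi=f_\infty|z_0|^2$ outside a compact set. Hence $\Psi$ is smooth on $\C^n$.

Let $\|(z_0,z)\|^2=|z_0|^2/m+|z|^2$, and let $x_*=(\sqrt{p_0},z_*)$ with $|z_*|=\frac32$. Fix a small ball $B_*$ for this norm, centred at $x_*$, such that $(|z_0|^2,z)\in\inter R$ on $\overline{B_*}$. Let $G$ be a smooth function on $\C^n$ which equals $\|x-x_*\|^{-2n}$ outside $B_*$. Then
\begin{align}\label{G}
mG_{0\bar0}+\Delta G>0\quad\text{outside }B_*.
\end{align}
Fix larger concentric balls $B\Subset B'$, independent of $\delta$, such that $B$ contains the supports of $\Psi-f_\infty|z_0|^2$ and $V-|z_0|^2-|z|^2$.

For a large constant $\Lambda$, chosen in Step 4, consider the constant pair
\begin{align*}
\omega&=\ddb\big(|z|^2+\kappa\delta^2(f_\infty+\Lambda\delta^2)|z_0|^2\big),\\
\alpha&=-\mu\omega+\kappa\delta\,\ddb\big(|z_0|^2+(1+c_\delta)|z|^2\big).
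\end{align*}
By Lemma \ref{exp} and the intermediate value theorem, there is $c_\delta=O(\delta^2)$ for which its phase is exactly $\theta$. We set
\begin{align*}
\psi=\kappa\delta^2\big(\Psi-f_\infty|z_0|^2\big),\qquad\phi=-\mu\psi+\kappa\delta\big(V-|z_0|^2-|z|^2+\delta^{3/2}G\big).
\end{align*}
Then $\psi\in C_c^\infty(B)$ and $\min_{\partial B}\phi>\max_{\partial B'}\phi$. By Lemma \ref{trunc}, it remains to show that $\omega_\psi>0$ and $\Theta_{\omega_\psi}(\alpha_\phi)\succ\theta$ on $\overline{B'}$ when $\delta$ is small.\medskip

\noindent\textbf{Step 4:} We verify these two inequalities. Fix $r_0>0$, independent of $\delta$, so small that on $\{|z_0|\leq2r_0\}$ we have $V=|z_0|^2+|z|^2$ and $\Psi=f_\infty|z_0|^2+c(z)$, and that this set is disjoint from $B_*$.

First let $x=(z_0,z)\in\overline{B'}$ with $|z_0|\geq r_0$, and let $p$ be a maximiser at $x$. The points $(p,z)$ arising in this way stay in a fixed compact set. On that set, $W$, $Y$, $\Xi$ and $\Phi$ are bounded in $C^2$ independently of $\delta$. At $x$ we use the basis
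\begin{align*}
e_0=\partial_{z_0},\qquad e_a=\partial_{z_a}+z_0Y_a(p,z)\,\partial_{z_0}\quad(1\leq a\leq m).
\end{align*}
The vectors $e_a$ span the complex tangent space of the hypersurface $\{y=Y(p,\cdot)\}$. Differentiate the first two identities in \eqref{psi} with respect to $z$, keeping $p$ fixed. Since $y$ is pluriharmonic, we find that the entries of $\ddb\Psi$ in this basis are
\begin{align}\label{hess}
\Psi_{0\bar0}=\frac{\Psi_{yy}}{|z_0|^2},\qquad\Psi_{a\bar0}=\frac{\Xi_a}{\bar z_0},\qquad\Psi_{a\bar b}=\Phi_{a\bar b}-\Xi\,Y_{a\bar b}.
\end{align}
Only the first of these can be large.

Thus $\omega_\psi$ has the form in Lemma \ref{exp}, with $F\geq\Lambda\delta^2$, and with $\xi$ and $Q$ bounded independently of $\Lambda$ once $\Lambda\delta^2\leq1$. The Schur complement of its top left entry is at least $(1-C\Lambda^{-1}-C\delta^2)I_m$. We fix $\Lambda$ so large that this is positive for small $\delta$. Then $\omega_\psi>0$ at $x$. From now on, constants may depend on $\Lambda$.

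We next support $V$ from below. Let $A_0=1/Y_p(p,z)$ if $Y_p(p,z)>0$, and $A_0=1$ if $Y_p(p,z)=0$. For $(y',z')$ near $(y,z)$, put
\begin{align*}
\ell=A_0\big(y'-Y(p,z')\big),\qquad\widetilde V=(p+\ell)y'+W(p+\ell,z').
\end{align*}
Then $\widetilde V$ is smooth, $\widetilde V\leq V$, and equality holds at $x$. By Taylor's theorem,
\begin{align*}
\widetilde V=py'+W(p,z')+\Big(A_0-\frac12A_0^2Y_p(p,z')\Big)\big(y'-Y(p,z')\big)^2+O(\ell^3).
\end{align*}
In our basis, $\ddb\widetilde V(x)$ is therefore block diagonal, with blocks
\begin{align*}
A_1=\frac{2A_0-A_0^2Y_p}{|z_0|^2}\geq C^{-1}\qquad\text{and}\qquad\Hs W(p,z).
\end{align*}
Moreover $\Psi_{0\bar0}=fA_1$. If $Y_p>0$, this follows from \eqref{psi} and \eqref{hess}. If $Y_p=0$, then $(p,z)\in I\times J$ and both sides vanish.

Let $v$ be the function obtained from $\phi$ on replacing $V$ by $\widetilde V$. It touches $\phi$ from below at $x$. Writing $G_{a\bar b}$ for the entries of $\ddb G$ in our basis, the pair $(\omega_\psi,\alpha_v)$ has the form in Lemma \ref{exp} with
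\begin{align*}
A&=A_1+\delta^{3/2}G_{0\bar0},&F&=fA_1+\Lambda\delta^2,\\
\upsilon&=O(\delta^{3/2}),&T&=\Hs W+\delta^{3/2}(G_{a\bar b})+O(\delta^2).
\end{align*}
In particular, $g=f-\delta^{3/2}fG_{0\bar0}/A_1+O(\delta^2)$ and $g-\tr T=O(\delta)$. By Lemma \ref{exp} and \eqref{key},
\begin{align}\label{final}
\Theta_{\omega_\psi}(\alpha_v)(x)=\theta+\delta^2S(p,z)+\delta^{5/2}\bigg(\frac{f}{A_1}G_{0\bar0}+\sum_aG_{a\bar a}\bigg)+O(\delta^3).
\end{align}

Recall that $(p,z)\notin O$. If $(p,z)\in R$, then $S(p,z)\geq C^{-1}$ by \eqref{slack}, and the right hand side of \eqref{final} is at least $\theta+C^{-1}\delta^2$. If $(p,z)\notin R$, then $S(p,z)\geq0$ and $W_0=W_\infty$ near $(p,z)$. It follows that
\begin{align*}
p=|z_0|^2+O(\delta),\qquad Y_a=O(\delta),\qquad A_1=1+O(\delta),\qquad f=m+O(\delta).
\end{align*}
The first of these shows that $x\notin B_*$ for small $\delta$. The others show that the bracket in \eqref{final} differs by $O(\delta)$ from the left hand side of \eqref{G}. Hence the phase is at least $\theta+C^{-1}\delta^{5/2}$.

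Finally, suppose $|z_0|<r_0$. Here $\phi$ is smooth and we use the standard basis. The form $\omega_\psi$ is clearly positive. The computation leading to \eqref{final} applies with $A_1=1$, $f=f_\infty$, $\Hs W=I_m$ and $S=0$, so \eqref{G} gives the same lower bound. This completes the proof.
\end{proof}

\subsection{Passing to all constant pairs}\label{s32}

The existence of a patch is invariant under linear changes of coordinates. It therefore depends only on the angles $\vartheta_j=\arctan\lambda_j$, which form a point of
\begin{align*}
\mathcal{M}=\Big\{\vartheta\in\Big(-\frac\pi2,\frac\pi2\Big)^n:\ \sum_j\vartheta_j=\theta\Big\}.
\end{align*}
Let $\mathcal{P}\subset\mathcal{M}$ be the set of points for which a patch exists. This set is invariant under permutations, open by Lemma \ref{alg}(b), and non-empty by Lemma \ref{model}.

\begin{lem}\label{move}
Suppose that $\vartheta,\vartheta'\in\mathcal{M}$ agree except in two entries $j$ and $l$, and that $\vartheta_j\neq\vartheta_l$ and $\vartheta'_j\neq\vartheta'_l$. If $\vartheta'\in\mathcal{P}$, then $\vartheta\in\mathcal{P}$.
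\end{lem}

\begin{proof}
We may assume that $(j,l)=(1,2)$. Let $(\omega,\alpha)$ have angles $\vartheta$.\medskip

\noindent\textbf{Step 1:} We join $\vartheta$ to $\vartheta'$ along a rank-one line of constant phase. The number $\nu=\tan\frac12(\vartheta_1+\vartheta_2)$ lies strictly between $\lambda_1$ and $\lambda_2$. So there are unitary coordinates in which $\alpha$ is block diagonal with respect to $\C^2\oplus\C^{n-2}$, and its first block has eigenvalues $\lambda_1,\lambda_2$ and satisfies $\alpha_{2\bar2}=\nu$ and $\alpha_{1\bar2}\neq0$. For $\tau>0$, let
\begin{align*}
\omega^\tau=\omega+(\tau-1)\,i\,dz_1\wedge d\bar z_1,\qquad\alpha^\tau=\alpha+\nu(\tau-1)\,i\,dz_1\wedge d\bar z_1.
\end{align*}
The determinant of the first block of $\omega^\tau+i\alpha^\tau$ is $(1+i\nu)^2\tau$ plus a constant. It never vanishes, and at $\tau=1$ it is a positive multiple of $(1+i\nu)^2$. Hence the sum of the first two angles is independent of $\tau$, and $\Theta_{\omega^\tau}(\alpha^\tau)=\theta$ for all $\tau>0$.

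The eigenvalues of the first block satisfy
\begin{align*}
(\lambda_1^\tau-\nu)(\nu-\lambda_2^\tau)=|\alpha_{1\bar2}|^2/\tau.
\end{align*}
Among pairs of angles with a given sum, the left hand side is a strictly increasing function of $|\vartheta_1-\vartheta_2|$, and the right hand side takes every positive value. So for some $\tau_*>0$, the angles of $(\omega^{\tau_*},\alpha^{\tau_*})$ are a permutation of $\vartheta'$. Let $(K,\psi_*,\phi_*)$ be a patch for this pair.\medskip

\noindent\textbf{Step 2:} We let $\tau$ oscillate rapidly and insert many small copies of this patch. Write $x_1=\re z_1$. Choose a smooth $1$-periodic function $s(x_1)$ such that $\tau(x_1)=1+\frac14s''(x_1)$ is positive everywhere and equals $\tau_*$ on some open interval. After a rescaling and a translation, $K$ lies in the open unit cube and $\tau(x_1)=\tau_*$ on $K$.

Let $\mathcal{L}^\tau$ be the linearised operator at $(\omega^\tau,\alpha^\tau)$, where $\tau$ ranges over the compact interval of values of $\tau(x_1)$. This interval contains $1$. Let $B_r$ denote the Euclidean ball of radius $r$ about the origin, and take $G\in C^\infty(\C^n)$ equal to $|x|^{-M}$ outside $B_1$. For large $M$, there are $c,C>0$ such that, for all these $\tau$,
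\begin{align*}
\mathcal{L}^\tau G\geq c\ \text{ on }\overline{B_6}\setminus B_1,\qquad\mathcal{L}^\tau G\geq-C\ \text{ on }B_1.
\end{align*}
By solving a Dirichlet problem on the torus $\C^n/\Z^{2n}$ with a ball in $K$ removed, we obtain a smooth periodic function $h$ with $\mathcal{L}^{\tau(x_1)}h\geq C+c$ outside $K+\Z^{2n}$.

Take cut-off functions $\chi\in C_c^\infty(B_4)$ and $\chi_1\in C_c^\infty(B_2)$, with values in $[0,1]$, such that $\chi=1$ on $B_3$ and $\chi_1=1$ on $B_1$. For small $\ep$ and large $N$, let
\begin{align*}
\psi_N=N^{-2}\chi(x)\,s(Nx_1),\qquad w=\nu\psi_N+\ep\big(G+N^{-2}\chi_1(x)\,h(Nx)\big).
\end{align*}
With $\tau_N=1+\chi(x)(\tau(Nx_1)-1)$, the pair $(\omega_{\psi_N},\alpha_{\nu\psi_N})$ differs from $(\omega^{\tau_N},\alpha^{\tau_N})$ by $O(N^{-1})$. Hence $\omega_{\psi_N}>0$, and on $\overline{B_6}$,
\begin{align}\label{lam}
\Theta_{\omega_{\psi_N}}(\alpha_w)=\theta+\ep\Big(\mathcal{L}^{\tau_N}G+\chi_1\cdot(\mathcal{L}^{\tau_N}h)(Nx)\Big)+O(\ep^2+N^{-1}).
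\end{align}

Consider those sets $K_j=(K+j)/N$, with $j\in\Z^{2n}$, which meet $B_2$. They are disjoint and lie in $B_3$. Outside their union, the bracket in \eqref{lam} is at least $c$. On each $K_j$, the pair $(\omega_{\psi_N},\alpha_w)$ differs from $(\omega^{\tau_*},\alpha^{\tau_*})$ by $O(\ep+N^{-1})$. Summing over these $j$, set
\begin{align*}
\psi=\psi_N+N^{-2}\sum_j\psi_*(Nx-j),\qquad\phi=w+N^{-2}\sum_j\phi_*(Nx-j).
\end{align*}
Choose $\ep$ small and then $N$ large. Then $\omega_\psi>0$ and $\Theta_{\omega_\psi}(\alpha_\phi)\succ\theta$ on $\overline{B_6}$: on the sets $K_j$ this follows from Lemma \ref{alg}(b), and elsewhere from \eqref{lam}. Since $\phi=\ep G$ outside $B_4$, Lemma \ref{trunc} applies with $B=B_5$ and $B'=B_6$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{C}]
Let $\mathcal{C}\subset\mathcal{M}$ be the convex, relatively open set on which $\vartheta_1>\dots>\vartheta_n$. It meets $\mathcal{P}$, because $\mathcal{P}$ is open, non-empty and invariant under permutations. Any point of $\mathcal{C}$ is joined to all nearby points by changing the entries $(1,2),(2,3),\dots,(n-1,n)$ in turn, without leaving $\mathcal{C}$. By Lemma \ref{move}, both $\mathcal{C}\cap\mathcal{P}$ and $\mathcal{C}\setminus\mathcal{P}$ are therefore open, and so $\mathcal{C}\subset\mathcal{P}$. Thus $\mathcal{P}$ contains every point of $\mathcal{M}$ with distinct entries.

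Now suppose that the entries of $\vartheta\in\mathcal{M}$ are not all equal, but that $\vartheta_j$ is repeated. Choose $l$ with $\vartheta_l\neq\vartheta_j$, and replace $(\vartheta_j,\vartheta_l)$ by $(\vartheta_j+\ep,\vartheta_l-\ep)$. For small $\ep>0$ this reduces the number of pairs of equal entries. After finitely many such changes the entries are distinct, and Lemma \ref{move} gives $\vartheta\in\mathcal{P}$.
\end{proof}

\end{document}
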